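# The Feigin–Loktev conjecture on fusion products is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feigin and Loktev conjectured that the fusion product of graded modules over a current algebra 𝔤[t] is independent of the evaluation parameters and is associative. We disprove both statements for every simple Lie algebra 𝔤. In rank at least three the conjecture fails even for irreducible modules, and even the graded character depends on the parameters. For 𝔰𝔩₄ we give four irreducible modules whose fusion product determines the parameters up to an affine transformation.

## 1. Introduction

Let 𝔤 be a complex simple Lie algebra and 𝔤[t] = 𝔤⊗ℂ[t]. Fusion products are among the motivating objects of the category of finite-dimensional graded 𝔤[t]-modules studied by Chari and Greenstein [CG].

A *highest weight module* will mean a finite-dimensional graded 𝔤[t]-module generated by a weight vector **1** of degree zero that is killed by 𝔫⁺[t] and t𝔥[t]. An example is the irreducible 𝔤-module V(λ), with t acting as zero. For z∈ℂ, let π(z) be the pullback of π along x(t) ↦ x(t+z).

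Given highest weight modules π₁,…,πₙ and distinct points z₁,…,zₙ, the module Π = ⊗π_ν(z_ν) is generated by **1** = **1**⊗⋯⊗**1**. It is filtered by t-degree:
$$F_k\Pi=U(\mathfrak g[t])_{\le k}\mathbf 1 .$$
The *fusion product* (π₁∗⋯∗πₙ)(z) is gr Π. It is unchanged by affine transformations of the points. In particular π₁∗π₂ is well defined and isomorphic to π₂∗π₁.

**Conjecture** (Feigin–Loktev [FL, Conjecture 1.8]).

1. The module (π₁∗⋯∗πₙ)(z) is independent of z up to isomorphism.
2. Fusion is associative: (π₁∗π₂)∗π₃ ≅ π₁∗(π₂∗π₃) ≅ π₁∗π₂∗π₃, and similarly for more factors.

Feigin and Loktev also single out a weaker statement [FL, §1.2]: the graded character, which defines their generalized Kostka polynomials, should not depend on z.

### Previous results

Independence of the parameters is known in the following main cases:

- irreducible 𝔰𝔩₂-modules [FL];
- fundamental 𝔰𝔩ₙ-modules [CL];
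- Kirillov–Reshetikhin modules, first for characters [AK, DK] and then for modules [N];
- large families of affine Demazure modules [FoL, CV, D].

Associativity is known for several of these families. As of October 2026, Khoroshkin and Makedonskyi [KM, Conjecture 4.13] list both parts as open, even for irreducible modules.

### New results

**Theorem A.** Let 𝔤 = 𝔰𝔩₄ and
$$V_0=V(2\omega_2),\quad V_1=V(2\omega_1+\omega_2),\quad V_2=V(\omega_2+2\omega_3),\quad V_3=V(2\omega_1+2\omega_3).$$

1. The fusion products V₀∗V₁∗V₂∗V₃ at two configurations are isomorphic if and only if the configurations differ by an affine transformation.
2. For T = V₀∗V₃, we have (V₁∗T)∗V₂ ≇ V₁∗(T∗V₂).

**Theorem B.** Let 𝔤 have rank at least three and let N ≥ 1. There are irreducible 𝔤-modules whose fusion product has at least N different graded characters as the points vary.

Three irreducible factors, the smallest possible number, already suffice for a counterexample.

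**Theorem C.** Let 𝔤 be of type E₆, in Bourbaki's numbering. Put L₀ = V(ω₂), L₁ = V(2ω₃) and L₂ = V(2ω₅).

1. The fusion product L₀∗L₁∗L₂ determines the three points up to an affine transformation.
2. (L₁∗L₀)∗L₂ ≇ L₁∗(L₀∗L₂).
3. The graded character of L₀∗L₀∗L₁∗L₁∗L₂∗L₂ at (1,−1,2,−2,3,−3) differs from the generic one.

**Theorem D.** For every simple 𝔤, including 𝔰𝔩₂, there are three highest weight modules for which statements 1 and 2 of Theorem C hold.

Thus the conjecture as stated fails for every 𝔤. For irreducible modules, parameter independence holds in rank one by [FL] and fails in all ranks ≥ 3. We do not settle the irreducible case in rank two.

### Method

A factor whose highest weight is large at some nodes acts on the other factors by multiplying certain root currents by t − z. This extends the known link between fusion with a very dominant module and PBW degeneration [FFL]. Section 4 also uses the idea that weighted PBW degenerations can have monomial relations [FFFM]. The proofs do not depend on results of those papers.

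## 2. Reduction to a core

Let 𝔫 be the span of the negative root vectors f_β, β∈R⁺, and write f_i = f_{α_i}. By the PBW theorem, F_kΠ = U(𝔫[t])_{≤k}**1**.

In a module of highest weight λ, vectors of weight λ−γ are said to have *depth* γ. The highest weight space is a line. Hence **isomorphic highest weight modules have the same annihilator of 1**.

Fix γ = Σγ_iα_i with all γ_i ≥ 0. For a subadditive function e: R⁺→ℤ_{≥0}, define the subalgebra
$$\mathfrak n^e=\bigoplus_\beta f_\beta\, t^{e(\beta)}\mathbb C[t].$$
The *core* of a highest weight module π is π° = U(𝔫^e)**1**. We call e *admissible* for π if
$$U(\mathfrak n[t])\otimes_{U(\mathfrak n^e)}\pi^\circ\longrightarrow\pi$$
is bijective in all depths ≤ γ.

For a set J of nodes, let e_J(β) be 1 if the support of β meets J, and 0 otherwise.

**Lemma 1.** If λ(h_i) ≥ γ_i for all i∈J, then e_J is admissible for V(λ). The core is the irreducible module of highest weight λ over the Levi subalgebra on the nodes outside J.

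*Proof.* The description of the core is clear. The induced module is
$$U(\mathfrak n)\Big/\sum_{i\notin J}U(\mathfrak n)f_i^{\lambda(h_i)+1}.$$
The remaining defining relations of V(λ), those with i∈J, do not affect depths ≤ γ. ∎

Now let e_ν be admissible for π_ν, for each ν. Put
$$e=\sum_\nu e_\nu,\qquad Q_\beta=\prod_\nu(t-z_\nu)^{e_\nu(\beta)},\qquad \mathfrak s=\bigoplus_\beta f_\beta Q_\beta\,\mathbb C[t],\qquad \Pi^\circ=\bigotimes_\nu\pi_\nu^\circ\subset\Pi .$$
Let F°_k ⊂ Π° be the span of the vectors (f_{β₁}q₁)⋯(f_{β_r}q_r)**1** with all factors in 𝔰 and Σ deg q_i ≤ k.

**Lemma 2.** The function e is admissible for the fusion product. In depths ≤ γ its core is gr Π°, taken with respect to F°. The element f_βt^k∈𝔫^e acts as the symbol of f_βq, for any monic multiple q of Q_β of degree k.

*Proof.* Take M large. By the Chinese remainder theorem, the map
$$\mathfrak n[t]\to\bigoplus_\nu\mathfrak n[t]/t^M,\qquad x(t)\mapsto(x(t+z_\nu))_\nu,$$
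is onto, and 𝔰 is the preimage of ⊕𝔫^{e_ν}/t^M. Hence Π° = U(𝔰)**1**. Moreover U(𝔫[t])⊗_{U(𝔰)}Π° is the tensor product of the modules induced from the π_ν°. It therefore agrees with Π in depths ≤ γ.

Consider the elements f_βt^k with k < e(β), together with the elements f_βQ_βt^k with k ≥ 0. They form a basis of 𝔫[t] whose leading terms form a homogeneous basis. Let b run over the ordered monomials in the elements of the first kind. The PBW theorem gives
$$U(\mathfrak n[t])_{\le k}=\bigoplus_b b\,U(\mathfrak s)_{\le k-\deg b}.$$
So in depths ≤ γ we have F_kΠ = ⊕_b b⊗F°_{k−deg b}, and thus gr Π = ⊕_b b⊗gr Π°. The assertions follow. ∎

Since e does not depend on z, Lemma 2 has two consequences in depths ≤ γ.

- The isomorphism class of the fusion product determines the annihilator of **1**∈gr Π° in U(𝔫^e).
- The graded character of the fusion product determines that of gr Π°. Indeed, the two differ by the generating series of the monomials b, which is invertible and independent of z.

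Lemma 2 can also be iterated. The resulting function e does not depend on the bracketing.

## 3. Proof of Theorem A

Write
$$u=\alpha_2+\alpha_3,\quad v=\alpha_2,\quad w=\alpha_1+\alpha_2,\quad p=\alpha_1+\alpha_2+\alpha_3,$$
and take γ = u+v+w+p = 2α₁+4α₂+2α₃. Place V₀,V₁,V₂,V₃ at 0,a,b,c. Apply Lemma 1 with J = ∅, {1}, {3}, {1,3} respectively. Then
$$Q_v=1,\quad Q_u=(t-b)(t-c),\quad Q_w=(t-a)(t-c),\quad Q_p=(t-a)(t-b)(t-c).$$
The α₁- and α₃-currents in 𝔰 kill **1**. So F° is generated by the currents of u,v,w,p, which commute.

### 3.1. The inverse system

We also use the four letters for series with indeterminate coefficients, u(t) = Σu_kt^k and so on. Set
$$X=f_uQ_u\,u(t)+f_v\,v(t)+f_wQ_w\,w(t)+f_pQ_p\,p(t),$$
with deg v_k = k, deg u_k = deg w_k = k+2 and deg p_k = k+3.

Identify a functional φ on Π° with the series φ(exp(X)**1**). Then φ kills F°_{k−1} exactly when its series has no terms of degree less than k. Consequently, the span of the lowest-degree terms of these series is the orthogonal complement of the annihilator of **1**∈gr Π° in the symmetric algebra on the four currents. We call this span the *inverse system*. By Section 2, its depth γ part is an isomorphism invariant of the fusion product.

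Take the f_β to be matrix units. For V(ω₂) = Λ²ℂ⁴, the coefficients of exp(uf_u+vf_v+wf_w+pf_p)**1** are, up to sign, the minors
$$1,\ u,\ v,\ w,\ p,\ vp-uw .$$
For V₀, the coefficients span the space of products of two minors. For the cores of V₁, V₂ and V₃ they span ⟨1,u,v⟩, ⟨1,v,w⟩ and ⟨1⟩ respectively.

At t = 0 the 2×2 minor of X equals −abc·D, where D = v₀p₀+c u₀w₀. Comparing weights, the dual of the depth γ part of Π° has the following basis:
$$D^2,\quad p_0D\,v(a),\quad p_0D\,v(b),\quad p_0^2\,v(a)v(b),\quad w_0D\,u(a),\quad u_0D\,w(b),$$
$$w_0p_0\,u(a)v(b),\quad u_0p_0\,v(a)w(b),\quad v_0p_0\,u(a)w(b),\quad u_0w_0\,u(a)w(b).$$

Divide these ten series by (v₀p₀)², which lowers all degrees by 6. Put
$$\bar u_k=\frac{u_k}{u_0},\quad \bar v_k=\frac{v_k}{v_0},\quad \bar w_k=\frac{w_k}{w_0},\quad y=\frac{u_0w_0}{v_0p_0},\quad \eta=1+cy .$$
The barred variables have degree k, and y has degree 1. Also put
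$$U=\frac{u(a)}{u_0},\quad W=\frac{w(b)}{w_0},\quad V_a=\frac{v(a)}{v_0},\quad V_b=\frac{v(b)}{v_0}.$$
The basis becomes
$$\eta^2,\ \ \eta V_a,\ \ \eta V_b,\ \ V_aV_b,\ \ y\eta U,\ \ y\eta W,\ \ yUV_b,\ \ yV_aW,\ \ yUW,\ \ y^2UW. \tag{1}$$

### 3.2. Dependence on the points

Modulo terms of degree ≥ 3, the series (1) lie in the span of the nine monomials
$$1,\ \ \bar v_1,\ \ \bar v_2,\ \ \bar v_1^2,\ \ y,\ \ y\bar u_1,\ \ y\bar v_1,\ \ y\bar w_1,\ \ y^2 .$$
They span all of it, as follows.

- The last series gives y².
- Modulo y², the series yηU, yηW and yUW give $y(1+a\bar u_1)$, $y(1+b\bar w_1)$ and $y(1+a\bar u_1+b\bar w_1)$. This yields $y$, $y\bar u_1$ and $y\bar w_1$.
- Then yUV_b gives $y\bar v_1$.
- Modulo multiples of y, the first three series give $1,\bar v_1,\bar v_2$, since ab(a−b) ≠ 0. The fourth gives $\bar v_1^2$.

So, up to a scalar, exactly one nonzero combination of (1) has no terms of degree ≤ 2. It is
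$$\begin{aligned}\Phi&=a\,yU(V_b-\eta)-b\,yW(V_a-\eta)+c(a-b)\,y^2UW\\&=y\big[aU(V_b-1)-bW(V_a-1)\big]+cy^2\big[aU(W-1)-bW(U-1)\big].\end{aligned}$$
The terms of degree 2 cancel, and the term of degree 3 is
$$ab\,y\,\Big[\,a\,(\bar u_1\bar v_1-\bar v_2)-b\,(\bar w_1\bar v_1-\bar v_2)+c\,y(\bar w_1-\bar u_1)\Big]. \tag{2}$$

After multiplication by (v₀p₀)², the polynomial (2) spans the inverse system in depth γ and degree 9. Inside the bracket, the coefficients of a, b and c are linearly independent. Hence the fusion product determines (a:b:c). Together with affine invariance, this proves part 1.

Concretely, (2) shows that the fusion product satisfies
$$b\,(f_ut^3)(f_vt)(f_wt^2)(f_pt^3)\mathbf 1+a\,(f_ut^2)(f_vt)(f_wt^3)(f_pt^3)\mathbf 1=0,$$
and that neither summand is zero.

### 3.3. Non-associativity

We compute (T∗V₁)∗V₂ by iterating Lemma 2. At each step we place the previous product at 0 and the new factor at 1.

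For T = V₀∗V₃, the lowest term of the minor is a multiple of v₀p₀. So the inverse system of T contains all products of two of
$$1,\ u_0,\ v_0,\ w_0,\ p_0,\ v_0p_0 .$$
These are 20 = dim V₀ distinct monomials, so they span it. From now on, all spaces are therefore graded by the multidegree in the four letters.

Fusing with V₁ multiplies these monomials by 1, u(1) or v(1). Taking lowest terms gives the following parts of the inverse system of T∗V₁.

| Multidegree | Basis |
|---|---|
| uvwp | u₀v₀w₀p₀ |
| uwp | u₀w₀p₀ |
| uvp | u₀v₀p₀, u₁v₀p₀, u₀v₁p₀ |

Fusing with V₂ first replaces u(t) and p(t) by (t−1)u(t) and (t−1)p(t). This preserves the three spaces in the table. To reach multidegree uvwp, we then multiply them by 1, v(1) and w(1) respectively.

Put V = v(1)/v₀ and W = w(1)/w₀. After division by u₀v₀w₀p₀ we obtain the five series
$$1,\quad V,\quad W,\quad \bar u_1W,\quad \bar v_1W .$$
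The lowest terms of their linear combinations span
$$\langle\,1,\ \bar u_1,\ \bar v_1,\ \bar w_1,\ \bar v_2-\bar v_1\bar w_1\,\rangle,$$
where the last element comes from $V-1-\bar v_1W$.

By the symmetry u ↔ w, the corresponding space for (T∗V₂)∗V₁ has $\bar v_2-\bar v_1\bar u_1$ as its last element. The two spaces differ, which proves part 2. ∎

## 4. Proof of Theorem B

Choose nodes 1,2,3 forming a path in the Dynkin diagram, with a simple edge between 1 and 2. The roots u,v,w,p and the depth γ are as in Section 3. We work only in depths ≤ γ.

Let m ≥ 2 and K = 24m. Choose disjoint sets of points A, B, C of size m and E of size 3m. Place *main* factors at these points and *auxiliary* factors at further points, as follows.

| Points | Module | J |
|---|---|---|
| A | V(2ω₁+ω₂) | {1} |
| B | V(ω₂+2ω₃) | {3} |
| C | V(2ω₂) | ∅ |
| E | V(4ω₂) | ∅ |
| K auxiliary points | V(2ω₁+2ω₃) | {1,3} |
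| 5K auxiliary points | V(2ω₃) | {3} |
| 25K auxiliary points | V(4ω₂) | {2} |

Let Q_A, Q_B, Q_C be the monic polynomials with root sets A, B, C. Let μ be the least ℓ for which there is a nonzero syzygy
$$Q_Ah_1+Q_Bh_2+Q_Ch_3=0,\qquad \deg h_i\le \ell .$$

**Proposition 3.** The graded character of this fusion product determines, for each ℓ ≤ 2m−2, the dimension of the space of syzygies of degree ≤ ℓ.

This implies Theorem B, because every integer 0 ≤ μ ≤ m/2 occurs. For μ = 0, take t^m−1, t^m−2 and t^m−3. For μ ≥ 1, take three general polynomials of the form t^m+κt^μ+κ′. They have 3m distinct roots and span ⟨1,t^μ,t^m⟩, whose least syzygy has degree μ.

We prove the proposition in three steps.

### Step 1. A monomial degeneration

The auxiliary cores are one-dimensional. The auxiliary points contribute to Q_β a factor of degree Kδ(β), where
$$\delta=e_{\{1,3\}}+5e_{\{3\}}+25e_{\{2\}} .$$

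Call a positive root *active* if its support contains node 2 and lies in {1,2,3}. The α₁- and α₃-currents in 𝔰 kill **1**, so F° is generated by currents of active roots. A monomial in active roots of depth ≤ γ has at most four factors.

Filter each main core by the total δ-degree of monomials in active roots applied to **1**. Let G be the tensor product filtration on Π°. Commutators of active root vectors have strictly smaller δ-degree, so these vectors commute in the associated graded.

**Lemma 4.** For S ⊂ {u,v,w,p}, consider the class of (∏_{β∈S}f_β)**1** in degree Σ_{β∈S}δ(β) of the associated graded of a main core.

- At a point of A, where S ⊂ {u,v}, it vanishes exactly when S = {u,v}.
- At a point of B, where S ⊂ {v,w}, it vanishes exactly when S = {v,w}.
- At a point of C, it vanishes exactly when S contains {u,v,w} or {u,w,p}.
- At a point of E, it never vanishes.

*Proof.* Let 𝔯 be the span of the active root vectors. In our range of depths, the standard presentation of V(kω₂) shows that it is the quotient of U(𝔯) by the left ideal generated by the elements
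$$(\operatorname{ad}f_1)^r(\operatorname{ad}f_3)^s f_2^{\,k+1}.$$
The cores at A and B have the same description, with k = 1 and with node 1 or node 3 deleted.

Thus there is no relation in a depth whose α₂-coefficient is at most k. There is at most one relation in each depth whose α₂-coefficient is k+1.

Expand that relation by the Leibniz rule. In the cases below, δ is largest exactly when the copies of ad f₃ hit different factors and as many factors as possible are hit. Since (ad f₁)²f₂ = 0, the leading monomials are as follows.

| k | Depth | Leading monomial |
|---|---|---|
| 1 | u+v | f_u f_v |
| 1 | v+w | f_v f_w |
| 2 | u+v+w | f_u f_v f_w |
| 2 | u+w+p | f_u f_w f_p |
| 2 | u+v+p | f_u² f_w |
| 2 | v+w+p | f_u f_w² |

In particular f_uf_vf_p and f_vf_wf_p survive when k = 2. The lemma follows. ∎

Next we claim that
$$G_i=F^\circ_{K(i+1)-1}. \tag{3}$$
The inclusion ⊃ holds because deg Q_β ≥ Kδ(β). For the other inclusion, Lagrange interpolation shows that the action of f_β on a single main core is realized by an element of 𝔰 of degree at most Kδ(β)+6m−1. There are at most four factors, and 4(6m−1) < K. This proves (3).

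### Step 2. A Hilbert function

Let j = δ(u)+δ(v)+δ(w)+δ(p) = 3+5·2+25·4. We claim that {u,v,w,p} is the only multiset of active roots with sum γ and δ-degree j.

Indeed, read j in base 5. Such a multiset has four roots, so each has α₂-coefficient 1. Two of them contain α₃, so their α₃-coefficients are 1. All four roots therefore lie in {u,v,w,p}. Exactly one of them is v, and this forces the other three to be u, w and p.

Consider the grid
$$\Gamma=(A\cup C\cup E)\times(A\cup B\cup C\cup E)\times(B\cup C\cup E)\times(C\cup E)\subset\mathbb C^4,$$
with coordinates x = (x_u,x_v,x_w,x_p). For x∈Γ, let ε_x∈G_j/G_{j−1} be obtained from **1** by applying Q_β(x_β)f_β in the factor at x_β, for each β∈{u,v,w,p}. All the scalars Q_β(x_β) are nonzero. For any polynomials q_β,
$$\prod_\beta(f_\beta Q_\beta q_\beta)\,\mathbf 1\equiv\sum_{x\in\Gamma}\Big(\prod_\beta q_\beta(x_\beta)\Big)\varepsilon_x \pmod{G_{j-1}}. \tag{4}$$

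By Lemma 4, ε_x = 0 exactly on Z = Γ∩Y, where
$$Y=\{x_u=x_v\in A\}\cup\{x_v=x_w\in B\}\cup\{x_u=x_v=x_w\in C\}\cup\{x_u=x_w=x_p\in C\}.$$
The nonzero ε_x are linearly independent. This is because a subset of {u,v,w,p} is determined by its sum and its δ-degree, so different ε_x lie in different homogeneous components of the tensor product.

For S ⊂ Γ, let H_S(d) be the dimension of the space of functions on S given by polynomials of degree ≤ d. The sides of Γ have sizes 5m, 6m, 5m and 4m. Put σ = 20m−4, the sum of these sizes minus four.

The four polynomials Q_β have total degree Kj+4m, and 4m+σ < K. So (3) and (4) give, in depth γ,
$$\dim F^\circ_{Kj+4m+d}\big/F^\circ_{Kj-1}=H_{\Gamma\setminus Z}(d)\qquad(0\le d\le\sigma).$$
By Section 2, the graded character of the fusion product determines H_{Γ∖Z}.

We pass to H_Z by Cayley–Bacharach duality [DGO], which for a grid is elementary. Pair two functions on Γ by taking the coefficient of the top monomial in the reduced polynomial representing their product. This pairing is nondegenerate and is diagonal in the basis of delta functions. The functions of degree ≤ d and those of degree ≤ σ−1−d are orthogonal complements.

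Hence the functions of degree ≤ d supported on Z form a space of dimension |Z|−H_Z(σ−1−d), and
$$H_{\Gamma\setminus Z}(d)=H_\Gamma(d)-|Z|+H_Z(\sigma-1-d).$$
Both H_Γ and |Z| depend only on m. So the graded character determines H_Z.

### Step 3. Syzygies

Let m < d < 3m. A polynomial of degree ≤ d that vanishes on Z also vanishes on Y, because every side of the grid has more than d points.

Use the coordinates ξ = x_v, r = x_u−x_v, s = x_w−x_v and y = x_p−x_u. Write
$$P=\sum g_{ikl}(\xi)\,r^is^ky^l .$$
Vanishing on the first three parts of Y means
$$Q_A\mid g_{0kl},\qquad Q_B\mid g_{i0l},\qquad Q_C\mid g_{00l}.$$
Let 𝒫 be the space of such P of degree ≤ d. Its dimension depends only on m and d. Also g₀₀₀ = 0 on 𝒫, because d < 3m.

The fourth part of Y lies in the plane s = r, y = 0. There it is cut out by Q_C(τ), where τ = ξ+r. The restrictions of elements of 𝒫 to this plane are exactly the polynomials
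$$r\,(Q_Ah_1+Q_Bh_2)(\tau)+r^2h(\tau,r),\qquad \deg h_1,\deg h_2\le d-1-m,\quad \deg h\le d-2 .$$
Here h is arbitrary, because multiples of rs are subject to no condition.

Modulo Q_C(τ), the terms r²h span a space whose dimension depends only on m and d. The kernel of the map (h₁,h₂) ↦ Q_Ah₁+Q_Bh₂ mod Q_C is the space of syzygies of degree ≤ d−1−m. Therefore
$$H_Z(d)=\operatorname{const}(m,d)-\dim\{\text{syzygies of degree}\le d-1-m\}.$$
This proves Proposition 3 and Theorem B. ∎

## 5. Proof of Theorem C

Take γ to be the highest root
$$\theta=\alpha_1+2\alpha_2+2\alpha_3+3\alpha_4+2\alpha_5+\alpha_6 .$$
Place copies of the adjoint module L₀ at a set Ω, with J = ∅. Place copies of L₁ at a set A, with J = {3}, and copies of L₂ at a set B, with J = {5}. Then Π° = L₀^{⊗Ω}. The currents in 𝔰 whose roots do not contain α₂ kill **1**.

The only root with α₂-coefficient 2 is θ. The twenty roots with α₂-coefficient 1 are the weights of Λ³ℂ⁶, and we index them as β_I by the 3-subsets I of {1,…,6}. Here β₁₂₃ = α₂, and replacing i by i+1 in I adds the i-th of α₁,α₃,α₄,α₅,α₆. Two of these roots sum to θ exactly when their subsets are complementary. So depth θ is reached either by f_θ or by one of ten complementary pairs.

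The root β_I omits α₃ exactly when I ⊃ {1,2}, and it omits α₅ exactly when I^c ⊃ {5,6}. Thus Q_θ = Q_AQ_B and Q_{β_I}Q_{β_{I^c}} = Q_AQ_BR_I, with R_I as follows. The table lists one representative of each pair.

| I | R_I |
|---|---|
| 123, 124 | 1 |
| 125, 126 | Q_B |
| 134, 234 | Q_A |
| 135, 136, 145, 146 | Q_AQ_B |

The depth θ part of L₀ is 𝔥 ≅ 𝔥*. Scale the root vectors so that f_θ**1** = θ and f_{β_I}f_{β_{I^c}}**1** = β_I for these ten I. The vector θ and the six β_I in the first three rows span 𝔥*. Their only linear relation is
$$(\beta_{125}+\beta_{126})+(\beta_{134}+\beta_{234})=\theta+\beta_{123}+\beta_{124}. \tag{5}$$

**Part 1.** Let Ω = {0}, A = {a} and B = {b}. In depth θ we have F°₂ = ⟨θ,β₁₂₃,β₁₂₄⟩ and F°₃ = 𝔥. In the fusion product put
$$x_I=(f_{\beta_I}t^{e(\beta_I)})(f_{\beta_{I^c}}t^{e(\beta_{I^c})})\mathbf 1,\qquad X=x_{125}+x_{126},\qquad Y=x_{134}+x_{234}.$$
Then X and Y are the classes of −ab²(β₁₂₅+β₁₂₆) and −a²b(β₁₃₄+β₂₃₄) in F°₃/F°₂. Both are nonzero, and (5) gives aX+bY = 0. So the module determines a/b.

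**Part 2.** In depth θ, the degree one part of the core of L₀∗L₁ has basis θ, β₁₂₃, β₁₂₄, β₁₂₅, β₁₂₆. By (5), the degree two class of β₁₃₄+β₂₃₄ is zero. On this core, only the lowest power of t in each root current of 𝔫^e acts nontrivially.

Now place L₀∗L₁ at 0 and fuse with L₂. The space F°₂ is again spanned by θ, β₁₂₃ and β₁₂₄. Hence X ≠ 0 and Y = 0 in (L₀∗L₁)∗L₂. The same argument gives X = 0 and Y ≠ 0 in (L₀∗L₂)∗L₁.

**Part 3.** Let Ω = {z₁,z₂} and |A| = |B| = 2. The depth θ part of Π° is a filtered quotient of
$$\mathcal N=\operatorname{Fun}(\Omega)\oplus\bigoplus_I\operatorname{Fun}(\Omega\times\Omega).$$
The map sends q to (f_θQ_θq)**1**, and it sends q⊗q′ in the I-th summand to (f_{β_I}Q_{β_I}q)(f_{β_{I^c}}Q_{β_{I^c}}q′)**1**. The filtration on 𝒩 is by polynomial degree, shifted by 4 on the first summand and by 4+deg R_I on the I-th.

Off-diagonal delta functions map to independent vectors outside the span of the diagonal terms. So the kernel 𝒦 is spanned by the elements
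$$c_\theta\,\delta_z+\sum_I c_I\,R_I(z)^{-1}\,\delta^I_{(z,z)},\qquad z\in\Omega,\quad c_\theta\theta+\sum_I c_I\beta_I=0 .$$

A nonzero function supported on the diagonal of Ω×Ω has degree 1 if its two values sum to zero, and degree 2 otherwise.

An element of 𝒦∩𝒩_{≤7} has no component in the last row of the table. So it comes from (5), with some coefficients g(z₁), g(z₂). Such an element lies in 𝒩_{≤7} exactly when
$$\sum_{z\in\Omega}\frac{g(z)}{Q_A(z)}=\sum_{z\in\Omega}\frac{g(z)}{Q_B(z)}=0 .$$
Hence dim F°₇ in depth θ drops by one exactly on the hypersurface
$$Q_A(z_1)Q_B(z_2)=Q_A(z_2)Q_B(z_1).$$
This hypersurface contains the configuration Ω = {±1}, A = {±2}, B = {±3}. By Section 2, the graded character of the fusion product there differs from the generic one. ∎

## 6. Proof of Theorem D

Fix a simple root α, with fundamental weight ω, and put f = f_α. Let Λ = ℂ[t₁,t₂,t₃]^{S₃}.

For a monic polynomial Q of degree M, identify S³(ℂ[t]/Q) with the image Λ_Q of Λ in (ℂ[t]/Q)^{⊗3}. Then gr Λ_Q = Λ_{t^M}. The coefficient of (t₁t₂t₃)^{M−1} in a reduced product defines a nondegenerate invariant form on Λ_Q. The elements of degree ≤ d and those of degree < 3M−3−d are orthogonal complements.

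Let I ⊂ Λ be an ideal containing the kernel of Λ→Λ_Q. Its annihilator Ann_Q(I) in Λ_Q is its orthogonal complement. Therefore
$$\operatorname{gr}\operatorname{Ann}_Q(I)=\operatorname{Ann}_{t^M}(\operatorname{gr}I). \tag{6}$$

Now let I be homogeneous and contain the kernel of Λ→Λ_{t^M}. Say that a highest weight module has *type* (M,I) if it is killed by t^M𝔤[t] and the action of fℂ[t] on **1** identifies

- its depth kα part with S^k(ℂ[t]/t^M) for k ≤ 2, and
- its depth 3α part with Λ_{t^M}/Ann_{t^M}(I).

Write I(z) for the translate of I to the point (z,z,z).

**Lemma 5.** If π_ν has type (M_ν,I_ν), then the fusion product has type (ΣM_ν, gr ⋂I_ν(z_ν)).

*Proof.* Put Q = ∏(t−z_ν)^{M_ν}. Then
$$S(\mathbb C[t]/Q)=\bigotimes_\nu S\big(\mathbb C[t]/(t-z_\nu)^{M_\nu}\big).$$
In symmetric degree at most three, the only relations of Π are the annihilators of the I_ν(z_ν). These lie in the local factors of Λ_Q at the points (z_ν,z_ν,z_ν), and their sum is Ann_Q(⋂I_ν(z_ν)). Now apply (6). ∎

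**Lemma 6.** For every homogeneous ideal I containing Λ_{≥7}, there is a module of type (14,I).

*Proof.* The module V(3ω) has type (1,Λ). By Lemma 5, a fusion product π of 14 copies of it has type (14,Λ).

Consider the subspace Ann_{t^{14}}(I) of its depth 3α part. This subspace lies in degrees ≥ 39−6 = 33. So its elements are combinations of monomials in the ft^k with 7 ≤ k ≤ 13.

Such monomials are killed by 𝔫⁺[t]. For simple roots other than α this follows from weights. For α, the commutators that arise lie in t⁷𝔥[t], which kills **1** and commutes with these ft^k modulo t¹⁴.

The subspace is also stable under t𝔥[t], which acts through multiplication by power sums. Hence the submodule it generates meets the depths kα, k ≤ 3, only in this subspace. The quotient of π by that submodule has type (14,I). ∎

Write Λ = ℂ[s,x,y], where
$$s=\tfrac13(t_1+t_2+t_3),\qquad x=\sum(t_i-s)^2,\qquad y=\sum(t_i-s)^3 .$$
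Translation changes only s. Let π₀,π₁,π₂ be the modules given by Lemma 6 for the ideals
$$I_0=(s,\ x^3-y^2)+\Lambda_{\ge7},\qquad I_1=(s,\ y,\ x^4),\qquad I_2=(s,\ x,\ y^3).$$

These ideals and their translates are homogeneous for the second grading in which s,x,y have weights 0,2,3. We look at weight six, that is, at elements g(s)x³+h(s)y². Membership in I₀, I₁(a) and I₂(b) means, respectively,
$$g(0)+h(0)=0,\qquad g(a)=0,\qquad h(b)=0 .$$
So the part of gr(I₀∩I₁(a)∩I₂(b)) of weight six and degree seven is the line spanned by
$$s\,(x^3/a-y^2/b).$$
By Lemma 5, the fusion product π₀∗π₁∗π₂ at (0,a,b) determines a/b.

For the iterated products, the weight six part of gr(I₀∩I₁(1)) has codimension two and contains no nonzero element with g and h constant. It is therefore given by g(0) = h(0) = 0. Fusing with π₂ adds the condition h(1) = 0. The resulting line in degree seven is spanned by sx³.

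Symmetrically, for (π₀∗π₂)∗π₁ the line is spanned by sy². Thus (π₁∗π₀)∗π₂ ≇ π₁∗(π₀∗π₂). ∎
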